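\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hmix}{H^\alpha_{\mathrm{mix}}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsl}{\boldsymbol{\ell}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
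\newtheorem{proposition}{Proposition}

\title{Randomized quasi-Monte Carlo\\ with no gain coefficient above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized quasi-Monte Carlo beats plain Monte Carlo asymptotically, but at a given sample size $n$ its variance can be $\Gamma$ times as large. Scrambled Faure, Halton and Sobol' points all have $\Gamma>1$. This paper gives a random digital sequence with $\Gamma=1$ for every $n$ and every dimension $d\le\infty$. For $n=2^m$, the same sequence has root mean squared error $O(n^{-\alpha-1/2}(\log n)^{\alpha(d-1)})$ for every finite $d$ and every mixed smoothness $\alpha>0$. No linear rule with $\Gamma=1$ has a better rate, even in the power of the logarithm. A second sequence has star discrepancy $O((\log n)^{d+1}/n)$, and for every integrand its estimate has a moment generating function no larger than that of Monte Carlo. The inequalities of Hoeffding, Bernstein and Chernoff hold for it unchanged.
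\end{abstract}

\section{Introduction}

Plain Monte Carlo (MC) estimates $\mu=\int_{[0,1]^d}f(\bsx)\rd\bsx$ by the average $\hat\mu_n=(1/n)\sum_{i=0}^{n-1}f(\bsx_i)$ over independent uniform points. If $f$ has variance $\sigma^2<\infty$, then $\var(\hat\mu_n)=\sigma^2/n$. This is slow, but it holds for every $f$, $n$ and $d$, and it comes with exponential tail bounds when $f$ is bounded.

Randomized quasi-Monte Carlo (RQMC) keeps each $\bsx_i$ uniform and makes the points dependent, so that they cover the cube evenly. See \cite{survey} for a recent account. For smooth $f$, scrambled nets have variance $O(n^{-3+\epsilon})$ \cite{owensmooth}, and interlacing their digits gives any higher order that is fixed in advance \cite{dick11}. The user seldom knows whether $f$ is smooth enough, or $n$ large enough, for those rates to be relevant. The possible loss is measured by the maximal gain coefficient $\Gamma$, the smallest number with $\var(\hat\mu_n)\le\Gamma\sigma^2/n$ for all $f\in L^2[0,1]^d$.

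Scrambled Faure points have $\Gamma\le\exp(1)$ \cite{owengain}, but they need a base of at least $d$. For scrambled Sobol' points, $\Gamma$ grows exponentially in $d$ \cite{powers}. Owen and Pan \cite{halton} asked for points that converge faster than Faure's and are safer than those of Sobol'. They showed that scrambled Halton points have $\Gamma=O(\log d)$, and noted that larger bases would keep $\Gamma$ bounded at a cost in equidistribution. Suzuki \cite{coarse} obtained $\Gamma=O(\log d)$ together with variance $O(n^{-3+\epsilon})$ by scrambling Sobol' points in blocks of digits. All of these methods can lose to MC.

The familiar methods that cannot lose give up the quasi-Monte Carlo rates. Stratified sampling has variance $O(n^{-1-2/d})$ for smooth $f$ \cite{haber}, and the determinantal samples of \cite{dpp} have variance of order $n^{-1-1/d}$. Digital nets with uniformly random or random Hankel matrices have exactly the MC variance \cite{hankel}. Medians of such estimates adapt to the smoothness of $f$ \cite{pan}, but they are nonlinear and the bound $\sigma^2/n$ does not carry over. Negative dependence arguments give comparisons with MC for special integrands, such as quasimonotone functions or indicators of boxes \cite{lemieux,wiart,gwh}. Bansal and Jiang \cite{bj} combine MC and quasi-Monte Carlo guarantees up to logarithmic factors.

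This paper shows that the risk of losing to MC can be removed altogether, and finds the exact cost of removing it. We construct one random digital sequence in $[0,1]^\infty$ for which
\begin{align}\label{eq:main1}
\var(\hat\mu_n)\le\sigma^2/n\qquad\text{for all $n\ge1$ and all $f\in L^2$}.
\end{align}
For every finite $d$, every $\alpha>0$ and $n=2^m\ge2$, it also satisfies
\begin{align}\label{eq:main2}
\var(\hat\mu_n)\le C_{\alpha,d}\,\frac{(\log n)^{2\alpha(d-1)}}{n^{2\alpha+1}}\,\|f\|^2_{\hmix},
\end{align}
where $\hmix$ is the Sobolev space of mixed smoothness $\alpha$ on $[0,1]^d$. The sequence does not depend on $\alpha$ or $d$, and in weighted spaces it has bounds that are free of $d$. The construction is short. We list the Walsh functions in order of importance. Each new column of the generating matrices is uniformly random, subject to cancelling the first Walsh function that is not yet integrated exactly.

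We then show that every linear rule whose mean squared error obeys~\eqref{eq:main1} has worst case error at least of the order in~\eqref{eq:main2}. Without that constraint the optimal order is $n^{-2\alpha-1}$ \cite{ullrich}. Never losing to MC thus costs exactly a factor of order $(\log n)^{2\alpha(d-1)}$.

A variance bound says little about large deviations. Our last result is a second sequence, for each finite $d$, with star discrepancy $O((\log n)^{d+1}/n)$ and
\begin{align}\label{eq:main3}
\e\prod_{i=0}^{n-1}g(\bsx_i)\le\biggl(\int_{[0,1]^d}g(\bsx)\rd\bsx\biggr)^n\qquad\text{for all $n\ge1$ and all $g\ge0$}.
\end{align}
Independent points give equality here. Taking $g=\exp(\theta f)$, every tail bound for MC that is proved through the moment generating function holds for these points with the same constants. The sequence is a version of the linear feedback sampler of Ezeunala, Jha and Jiang \cite{ejj}, which builds on \cite{dfgr} and already attains that discrepancy. What is new is~\eqref{eq:main3}.

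Section~\ref{sec:background} fixes notation and writes the gain coefficients of a digital sequence in a convenient form. Section~\ref{sec:nonasymptotic} gives the construction and proves~\eqref{eq:main1}. Section~\ref{sec:examples} works out two small cases. Section~\ref{sec:upper} chooses the list and proves~\eqref{eq:main2}, and Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:mgf} proves~\eqref{eq:main3}, and Section~\ref{sec:conclusions} discusses what is left open.

\section{Background material}\label{sec:background}

\subsection{Basic notation}
We write $\natu=\{1,2,\dots\}$ and $\natu_0=\natu\cup\{0\}$. The dimension $d$ may be infinite unless we say otherwise. The integral of $f$ is $\mu(f)$ and its $L^2$ norm is $\|f\|$. Positive constants $c$ and $C$ may change between lines. They may depend on fixed parameters such as $\alpha$ and a finite $d$, but never on $n$ or $f$. For finite $d$ we put
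$$
\psi_d(n)=\frac{(\log 2n)^{d-1}}n .
$$

The local discrepancy at $\bsb\in[0,1]^d$ is the error of the rule on the indicator of $[\bszero,\bsb)$. Its supremum norm is the star discrepancy $D_n^*$ and its $L^2$ norm is $D_{n,2}$.

\subsection{Walsh functions}
For $k=\sum_{a\ge1}k_{[a]}2^{a-1}\in\natu_0$ and $x=\sum_{a\ge1}x_{[a]}2^{-a}$ written in bits, let $w_k(x)=(-1)^{\sum_ak_{[a]}x_{[a]}}$. Let $\kk$ be the set of $\bsk\in\natu_0^d$ with finitely many nonzero components. The functions $w_{\bsk}(\bsx)=\prod_jw_{k_j}(x_j)$ for $\bsk\in\kk$ are an orthonormal basis of $L^2[0,1]^d$, and $\hat f(\bsk)=\mu(fw_{\bsk})$. See \cite{dp}.

We treat points as arrays of bits and write $\oplus$ for bitwise addition modulo $2$. Then $\kk$ is a vector space over the field with two elements, and
$$
w_{\bsk}(\bsx\oplus\bsy)=w_{\bsk}(\bsx)w_{\bsk}(\bsy),\qquad w_{\bsk\oplus\bsk'}=w_{\bsk}w_{\bsk'}.
$$
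At a uniform random point, Walsh functions with linearly independent indices are independent fair signs.

Let $\nu(k)$ be the smallest power of two larger than $k$, so $\nu(0)=1$, and let $\nu(\bsk)=\prod_j\nu(k_j)$. For $k\ge1$, $w_k$ has opposite constant signs on the two halves of each dyadic interval of length $2/\nu(k)$. Therefore, for finite $d$,
\begin{align}\label{eq:box}
|\hat\ind_{[\bszero,\bsb)}(\bsk)|\le1/\nu(\bsk).
\end{align}

\subsection{Sobolev spaces}
For $\alpha>0$, $H^\alpha$ is the usual $L^2$ Sobolev space on $[0,1]$, with no boundary conditions, and $\hmix$ is its $d$-fold Hilbert tensor product. For integer $\alpha$, that space contains the functions whose mixed derivatives of order up to $\alpha$ in each variable are in $L^2$.

We need one fact from approximation theory. Let $Q_\ell$ be the orthogonal projection onto functions that are polynomials of degree at most $\lceil\alpha\rceil$ on each dyadic interval of length $2^{-\ell}$. Then
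\begin{align}\label{eq:jackson}
\sum_{\ell\ge0}4^{\alpha\ell}\|f-Q_\ell f\|^2\le C\|f\|^2_{H^\alpha}.
\end{align}
This is the direct theorem for piecewise polynomials in the Besov space $B^\alpha_{2,2}=H^\alpha$ \cite[Chapter 12]{dl}.

For $d=\infty$ and a finite set $u\subset\natu$, the ANOVA component $f_u$ is the part of the Walsh series of $f$ whose indices have support $u$. Given weights $\eta_j>0$, we put
$$
\|f\|^2_{\alpha,\eta}=\sum_{u\ne\varnothing}\|f_u\|^2_{\hmix}\prod_{j\in u}\eta_j^{-2}.
$$

\subsection{Gain coefficients}
Let $\bsy_0,\bsy_1,\dots$ be random bit arrays and let $\bsz$ be uniform and independent of them. For $i=\sum_{m\ge0}i_m2^m$ with $i_m\in\{0,1\}$, let
\begin{align}\label{eq:digital}
\bsx_i=\bsz\oplus\bigoplus_{m:\,i_m=1}\bsy_m.
\end{align}
This is a digitally shifted digital sequence, and $\bsy_m$ holds one column of each generating matrix. The dual of the first $2^m$ points is the subspace
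$$
W_m=\{\bsk\in\kk\mid w_{\bsk}(\bsy_0)=\dots=w_{\bsk}(\bsy_{m-1})=1\},
$$
which has codimension at most $m$. Let $J(\bsk)=\sup\{m\mid\bsk\in W_m\}$.

\begin{proposition}\label{prop:gain}
For $f\in L^2[0,1]^d$ the estimate $\hat\mu_n$ is unbiased, and
$$
\var(\hat\mu_n)=\frac1n\sum_{\bsk\ne\bszero}G_{\bsk}(n)\hat f(\bsk)^2,\quad\text{where}\quad
G_{\bsk}(n)=\frac1n\e\bigl(\dist(n,2^{J(\bsk)+1}\ints)^2\bigr).
$$
The distance is read as $n$ when $J(\bsk)=\infty$. In particular, $G_{\bsk}(2^m)=2^m\Pr(\bsk\in W_m)$.
\end{proposition}
\begin{proof}
Fix the $\bsy_m$ and let $s_i=\prod_mw_{\bsk}(\bsy_m)^{i_m}$. As a function of $\bsz$, the estimate has Walsh coefficient $\hat f(\bsk)\sum_{i<n}s_i/n$ at $\bsk$. In each aligned block of $2^{J(\bsk)+1}$ indices, $s_i$ has one sign on the first half and the opposite sign on the second half. So $|\sum_{i<n}s_i|=\dist(n,2^{J(\bsk)+1}\ints)$. Now apply Parseval's identity in $\bsz$ and average over the $\bsy_m$.
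\end{proof}

\section{Non-asymptotic results}\label{sec:nonasymptotic}

Fix any list $\bsh_1,\bsh_2,\dots$ that contains each nonzero element of $\kk$ once, and write $G_r=G_{\bsh_r}$. The \emph{greedy sequence} for this list is~\eqref{eq:digital} with columns drawn as follows, for $m=0,1,\dots$:
\begin{enumerate}
\item Let the target $\bst_m$ be the first element of the list that lies in $W_m$.
\item Draw $\bsy_m$ uniformly from $\{\bsy\mid w_{\bst_m}(\bsy)=-1\}$.
\end{enumerate}
The target exists because $W_m$ has finite codimension. To carry out the second step, draw fair bits and flip one of those that enter $w_{\bst_m}$ if the sign is wrong. Scanning a list in a fixed order recalls the greedy construction of codes \cite{lexi}. Here it matters that each column obeys only one linear constraint and is otherwise random.

\begin{proposition}\label{prop:survive}
Let $\bsg_0,\dots,\bsg_p\in\kk$ be linearly independent and let $m_0,\dots,m_p\in\natu_0$. Then
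$$
\Pr(\bsg_i\in W_{m_i}\text{ for }i=0,\dots,p)\le2^{-(m_0+\dots+m_p)}.
$$
\end{proposition}
\begin{proof}
Let $I_m=\{i\mid m_i>m\}$. The event says that for each $m$ we have $w_{\bsg_i}(\bsy_m)=1$ for all $i\in I_m$. Condition on $\bsy_0,\dots,\bsy_{m-1}$. If $\bst_m$ is in the span of $\{\bsg_i\mid i\in I_m\}$, then this requirement contradicts $w_{\bst_m}(\bsy_m)=-1$. Otherwise those $\bsg_i$ together with $\bst_m$ are linearly independent, and the requirement has probability $2^{-|I_m|}$. The result follows because $\sum_m|I_m|=\sum_im_i$.
\end{proof}

\begin{theorem}\label{thm:gain}
For any list, the greedy sequence has
\begin{align}\label{eq:gainall}
G_r(n)\le\min(1,10r/n)
\end{align}
for all $r,n\in\natu$. If $n=2^m$, then for every $p\in\natu_0$,
\begin{align}\label{eq:gainpow}
G_r(n)\le2^{p(p+1)/2}(r/n)^p.
\end{align}
\end{theorem}
\begin{proof}
Let $J=J(\bsh_r)$. Proposition~\ref{prop:survive} with $p=0$ gives $\Pr(J\ge m)\le2^{-m}$. Let $J'$ be the same quantity for independent uniform columns, so that $\Pr(J'\ge m)=2^{-m}$. For such columns the signs $s_i$ in the proof of Proposition~\ref{prop:gain} satisfy $\e(s_is_{i'})=\e(s_{i\oplus i'})=0$ when $i\ne i'$. Hence $\e(\dist(n,2^{J'+1}\ints)^2)=n$. That distance is nondecreasing in $J'$, and $J$ is stochastically no larger than $J'$. Therefore $G_r(n)\le1$.

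Next let $n=2^m$ and $p\le m$, and suppose that $\bsh_r\in W_m$. For $\ell<m$ we have $\bsh_r\in W_{\ell+1}$ and $\bst_\ell\in W_\ell\setminus W_{\ell+1}$, so $\bst_\ell$ comes strictly before $\bsh_r$ in the list. The vectors $\bsh_r,\bst_{m-1},\dots,\bst_{m-p}$ are linearly independent, since each $\bst_\ell$ lies outside the subspace $W_{\ell+1}$ containing the vectors written before it. There are at most $r^p$ possible values of these $p$ targets. Summing Proposition~\ref{prop:survive} over them gives
$$
\Pr(\bsh_r\in W_m)\le r^p\,2^{-m-(m-1)-\dots-(m-p)}=2^{-m}\,2^{p(p+1)/2}(r/n)^p.
$$
This is~\eqref{eq:gainpow} for $p\le m$. The right side of~\eqref{eq:gainpow} is increasing in $p$ for $p\ge m$, so it holds for all $p$.

Finally, the distance in Proposition~\ref{prop:gain} is at most $2^J$. Using~\eqref{eq:gainpow} with $p=0$ and $p=2$, we get for any $n$ that
$$
nG_r(n)\le\e(4^J)=1+\frac34\sum_{m\ge1}4^m\Pr(J\ge m)\le1+\frac34\sum_{m\ge1}\min(2^m,8r^22^{-m}).
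$$
The terms with $2^m\le3r$ add to at most $6r$, and the others to at most $16r/3$. So $nG_r(n)\le10r$.
\end{proof}

\begin{corollary}\label{cor:var}
For every $f\in L^2[0,1]^d$, the greedy sequence has $\var(\hat\mu_n)\le\sigma^2/n$ for all $n$, and $n\cdot\var(\hat\mu_n)\to0$. If $n=2^m$, $q>0$ and $p=\lceil q\rceil$, then
\begin{align}\label{eq:oracle}
\var(\hat\mu_n)\le\frac{2^{p(p+1)/2}}n\sum_{r\ge1}\min\{1,(r/n)^q\}\hat f(\bsh_r)^2.
\end{align}
\end{corollary}
\begin{proof}
Insert Theorem~\ref{thm:gain} into Proposition~\ref{prop:gain}. The limit follows from~\eqref{eq:gainall} by dominated convergence.
\end{proof}

An oracle that removed the first $n$ listed Walsh terms from $f$ and applied MC to the rest would have variance $\sum_{r>n}\hat f(\bsh_r)^2/n$. Equation~\eqref{eq:oracle} is a smoothed version of that bound, with a constant free of $d$. A poorly chosen list does no harm relative to MC.

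The total reduction in gain can be found exactly.

\begin{proposition}\label{prop:total}
For $n=2^m$,
\begin{align}\label{eq:exact}
1-G_r(n)=\sum_{\ell=0}^{m-1}2^\ell\Pr(\bst_\ell=\bsh_r),
\end{align}
and so $\sum_{r\ge1}(1-G_r(n))=n-1$.
\end{proposition}
\begin{proof}
A nonzero element of $W_\ell$ other than $\bst_\ell$ is linearly independent of $\bst_\ell$, so it stays in $W_{\ell+1}$ with probability $1/2$. Hence $G_r(2^{\ell+1})=G_r(2^\ell)-2^\ell\Pr(\bst_\ell=\bsh_r)$, starting from $G_r(1)=1$.
\end{proof}

\section{Example computations}\label{sec:examples}

Take $d=1$ and $h_r=r$. By induction, $W_m$ has no nonzero element below $2^m$ and exactly one below $2^{m+1}$, which is the next target. By~\eqref{eq:exact}, the gains at $n=2^m$ are $0$ for $r<n$ and $1$ for $r\ge n$. These are the gains of scrambled van der Corput points.

Now let the list begin with the leading bits of five different variables. Then $\bst_0=\bsh_1$, and $\Pr(\bst_1=\bsh_r)=2^{1-r}$ for $2\le r\le5$. The chance that $\bst_2$ is $\bsh_3$, $\bsh_4$ or $\bsh_5$ is $1/8$, $5/32$ or $19/128$, respectively. Table~\ref{tab:gains} has the resulting gains. A scrambled net would integrate all five functions exactly at $n=2$, but its gain would be $2$ for the product of any two of them. The greedy sequence removes these five terms more slowly, and no other term is made worse than under MC.

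\begin{table}[t]
\centering
\begin{tabular}{rccccc}
\toprule
$n$ & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=5$\\
\midrule
2 & 0 & 1 & 1 & 1 & 1\\
4 & 0 & 0 & $1/2$ & $3/4$ & $7/8$\\
8 & 0 & 0 & 0 & $1/8$ & $9/32$\\
16 & 0 & 0 & 0 & 0 & $1/64$\\
\bottomrule
\end{tabular}
\caption{\label{tab:gains}Exact gains $G_r(n)$ when $\bsh_1,\dots,\bsh_5$ are linearly independent.}
\end{table}

\section{Upper bounds for variance}\label{sec:upper}

To use Corollary~\ref{cor:var} we need a list along which the Walsh coefficients of smooth functions decay quickly. The natural order will not do, because $f(x)=x$ has a coefficient of size about $1/k$ whenever $k$ is a power of two. Dick \cite{dick08} showed that indices with few nonzero bits are the important ones for higher order convergence. The next weight gives them priority in a way that does not depend on $\alpha$. For $k\in\natu_0$ let
$$
\rho(k)=\prod_{a:\,k_{[a]}=1}(a+1)^2
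\qquad\text{and}\qquad
\omega(k)=\min_{\ell\in\natu_0}2^\ell\rho(\lfloor k/2^\ell\rfloor),
$$
and let $\omega(\bsk)=\prod_j\omega(k_j)$. Note that $1\le\omega(\bsk)\le\nu(\bsk)$.

\begin{proposition}\label{prop:count}
For $R\ge1$, at most $4R$ integers $k\in\natu_0$ have $\omega(k)\le R$. For finite $d$, at most $CR(\log2R)^{d-1}$ vectors $\bsk\in\natu_0^d$ have $\omega(\bsk)\le R$.
\end{proposition}
\begin{proof}
We have $\sum_{q\ge0}1/\rho(q)=\prod_{a\ge1}(1+(a+1)^{-2})<2$. There are $2^\ell$ integers $k$ with $\lfloor k/2^\ell\rfloor=q$. Summing over the $\ell$ with $2^\ell\le R/\rho(q)$ gives at most $2R/\rho(q)$, and summing over $q$ gives the first claim. For the second, group the vectors by $s_j=\lfloor\log_2\omega(k_j)\rfloor$. Each group has at most $8^d2^{s_1+\dots+s_d}$ members, and $s_1+\dots+s_d\le\log_2R$.
\end{proof}

\begin{proposition}\label{prop:embed}
For every $\alpha>0$ there is $c_\alpha<\infty$ such that, for all finite $d$,
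$$
\sum_{\bsk\in\natu_0^d}\omega(\bsk)^{2\alpha}\hat f(\bsk)^2\le c_\alpha^d\,\|f\|^2_{\hmix}.
$$
\end{proposition}
\begin{proof}
Norms of operators between Hilbert spaces multiply under tensor products, so we may take $d=1$. Let $\beta=\alpha+1$.

The norm $\sum_q\rho(q)^\beta|\hat P(q)|$ of a function $P$ is submultiplicative, because $\rho(q\oplus q')\le\rho(q)\rho(q')$. It is finite for $x=1/2-\sum_{a\ge1}2^{-a-1}w_{2^{a-1}}(x)$, and hence for all polynomials. Polynomials of degree at most $\lceil\alpha\rceil$ form a finite dimensional space, so they satisfy $\sum_q\rho(q)^{2\beta}\hat P(q)^2\le C\|P\|^2$.

Let $p$ be in the range of $Q_\ell$, and let $P_0,\dots,P_{2^\ell-1}$ be its pieces, rescaled to $[0,1]$. For $k<2^\ell$ we have $w_{k+2^\ell q}(x)=w_k(x)w_q(2^\ell x\bmod1)$. Parseval's identity for the discrete Walsh transform gives
$$
\sum_{k<2^\ell}\hat p(k+2^\ell q)^2=2^{-\ell}\sum_{i<2^\ell}\hat P_i(q)^2.
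$$
Since $\omega(k+2^\ell q)\le2^\ell\rho(q)$ and $2^{-\ell}\sum_i\|P_i\|^2=\|p\|^2$, it follows that
\begin{align}\label{eq:bernstein}
\sum_{k\ge0}\omega(k)^{2\beta}\hat p(k)^2\le C4^{\beta\ell}\|p\|^2.
\end{align}

Write $f=\sum_{\ell\ge0}p_\ell$ with $p_0=Q_0f$ and $p_\ell=Q_\ell f-Q_{\ell-1}f$. Let $\Pi_s$ be the projection onto the Walsh functions with $2^s\le\omega(k)<2^{s+1}$. By~\eqref{eq:bernstein}, $\|\Pi_sp_\ell\|\le C\min(1,2^{\beta(\ell-s)})\|p_\ell\|$. Thus
$$
2^{\alpha s}\|\Pi_sf\|\le C\sum_{\ell\ge0}\min(2^{-\alpha(\ell-s)},2^{\ell-s})\,2^{\alpha\ell}\|p_\ell\|.
$$
The right side is a convolution with a summable sequence. Young's inequality and~\eqref{eq:jackson} now give
$$
\sum_{s\ge0}4^{\alpha s}\|\Pi_sf\|^2\le C\sum_{\ell\ge0}4^{\alpha\ell}\|p_\ell\|^2\le C\|f\|^2_{H^\alpha}.\qedhere
$$
\end{proof}

We now build one list for $[0,1]^\infty$. For $d\in\natu$, list number $d$ has the nonzero $\bsk\in\natu_0^d$, padded with zeros, in increasing order of $\omega(\bsk)$. List number $0$ has all nonzero $\bsk\in\kk$ in increasing order of $\Omega(\bsk)=\prod_{j:\,k_j\ne0}j\,\omega(k_j)$. This ordering exists because Proposition~\ref{prop:count} gives
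\begin{align}\label{eq:Omega}
\sum_{\bsk\in\kk}\Omega(\bsk)^{-p}\le\prod_{j\ge1}(1+Cj^{-p})<\infty\qquad\text{for every $p>1$}.
\end{align}
Ties are broken in any way. Put entry $i$ of list $d\ge0$ in position $2^d(2i-1)$, and then delete repeats. We call the result the \emph{universal list}. In it, entry $i$ of list $d$ appears no later than position $2^{d+1}i$.

This list is cheap to search. The indices $(k,0,0,\dots)$ with $k<n=2^m$ form a subspace of dimension $m$, which contains a nonzero element of $W_{m-1}$. By Proposition~\ref{prop:count} they are all among the first $16n$ entries. So the columns for $n$ points are found by testing at most $16n$ entries against at most $m$ columns each.

\begin{theorem}\label{thm:upper}
The greedy sequence for the universal list has the following properties.
\begin{enumerate}
\item[(a)] Let $d<\infty$, $\alpha>0$ and $n=2^m$. Its first $d$ components satisfy
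$$
\var(\hat\mu_n)\le\frac Cn\,\psi_d(n)^{2\alpha}\|f\|^2_{\hmix}\qquad\text{and}\qquad\e(D_{n,2}^2)\le C\psi_d(n)^2.
$$
\item[(b)] If $d<\infty$ and $\alpha>1/2$, then $\var(\hat\mu_n)\le Cn^{-2}\|f\|^2_{\hmix}$ for all $n\in\natu$.
\item[(c)] Let $d=\infty$, $\eta_j=O(j^{-\beta})$ and $0<\theta<\min(\alpha,\beta)$. Then for $n=2^m$,
$$
\var(\hat\mu_n)\le Cn^{-2\theta-1}\|f\|^2_{\alpha,\eta}.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) and (b), only the $r$ with $\bsh_r\in\natu_0^d$ contribute to the variance. For those, Proposition~\ref{prop:count} gives $r\le C\omega(\bsh_r)(\log2\omega(\bsh_r))^{d-1}$, and so $1/\omega(\bsh_r)\le C\psi_d(r)$. We also have
$$
\psi_d(r)\le(n/r)\psi_d(n)\ \text{ for $r\le n$},\qquad\psi_d(r)\le C(n/r)^{3/4}\psi_d(n)\ \text{ for $r>n$}.
$$
It follows that $\min\{1,(r/n)^{2\alpha}\}\le C\psi_d(n)^{2\alpha}\omega(\bsh_r)^{2\alpha}$. The variance bound in (a) now comes from~\eqref{eq:oracle} with $q=2\alpha$ and Proposition~\ref{prop:embed}.

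By~\eqref{eq:box}, the coefficient of an anchored box at $\bsh_r$ is at most $1/\omega(\bsh_r)$ in size. By~\eqref{eq:oracle} with $q=2$, the variance for any such box is at most
$$
\frac Cn\psi_d(n)^2\Bigl(n+\sum_{r>n}(n/r)^{3/2}\Bigr)\le C\psi_d(n)^2.
$$
Integrating over the corner of the box completes (a).

If $\alpha>1/2$ then $r\le C\omega(\bsh_r)^{2\alpha}$. So (b) follows from $G_r(n)\le10r/n$ and Proposition~\ref{prop:embed}.

For (c), choose $\theta'$ with $\theta<\theta'<\min(\alpha,\beta)$ and let $p=\theta'/\theta$. By~\eqref{eq:Omega}, $r\le C\Omega(\bsh_r)^p$. Applying Proposition~\ref{prop:embed} to each $f_u$,
$$
\sum_{r\ge1}r^{2\theta}\hat f(\bsh_r)^2\le C\sum_{u\ne\varnothing}\|f_u\|^2_{\hmix}\prod_{j\in u}c_\alpha j^{2\theta'}
\le C\|f\|^2_{\alpha,\eta}\prod_{j\ge1}\max(1,c_\alpha j^{2\theta'}\eta_j^2).
$$
All but finitely many of the last factors equal one. Now use~\eqref{eq:oracle} with $q=2\theta$.
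\end{proof}

\section{A lower bound}\label{sec:lower}

A \emph{linear rule} is an estimate $\hat\mu(f)=\sum_{i=0}^{n-1}v_if(\bsx_i)$ whose real weights and points have a joint distribution that does not depend on $f$. It may be biased, and the weights may be negative. Let $\mse(f)=\e((\hat\mu(f)-\mu(f))^2)$. We say that the rule \emph{dominates MC} if $\mse(f)\le\sigma^2/n$ for every square integrable Borel function $f$.

Such a rule has only a limited amount of variance reduction to spend. A count of this kind is known for step shaped power spectra in computer graphics \cite{heck}.

\begin{theorem}\label{thm:budget}
If a linear rule with $n$ points dominates MC, then for all orthonormal $\phi_1,\phi_2,\dots\in L^2[0,1]^d$,
\begin{align}\label{eq:budget}
\sum_r\bigl(1-n\,\mse(\phi_r)\bigr)\le n.
\end{align}
\end{theorem}
\begin{proof}
The quadratic form $\|f\|^2-n\,\mse(f)$ lies between $0$ and $\|f\|^2$. So it equals $\langle f,Af\rangle$ for a bounded positive semidefinite operator $A$ on $L^2$. It is enough to show that $A$ has trace at most $n$.

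Taking $f=1$ shows that $\sum_iv_i=1$ almost surely. Partition the cube into $N$ dyadic cells $B$ of equal volume, and let $v(B)$ be the total weight in $B$. At most $n$ of the $v(B)$ are nonzero, and they sum to one, so $\sum_Bv(B)^2\ge1/n$. The trace of $A$ over the orthonormal functions $\sqrt N\ind_B$ is therefore
$$
N-nN\,\e\sum_B\Bigl(v(B)-\frac1N\Bigr)^2=N-nN\,\e\sum_Bv(B)^2+n\le n.
$$
Now refine the partition through a nested sequence whose step functions are dense in $L^2$.
\end{proof}

Since~\eqref{eq:budget} holds for infinite families, no linear rule has $\Gamma<1$.

\begin{corollary}\label{cor:lower}
If $d<\infty$ and a linear rule with $n$ points dominates MC, then for every $\alpha>0$,
$$
\sup_{\|f\|_{\hmix}\le1}\mse(f)\ge\frac cn\,\psi_d(n)^{2\alpha}\qquad\text{and}\qquad\e(D_{n,2}^2)\ge c\,\psi_d(n)^2.
$$
The constants do not depend on the rule. If $d=\infty$ and $\eta_j=j^{-\beta}$ with $\beta>0$, then the supremum of $\mse(f)$ over $\|f\|_{\alpha,\eta}\le1$ is at least $cn^{-2\min(\alpha,\beta)-1}$.
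\end{corollary}
\begin{proof}
By Theorem~\ref{thm:budget}, the mean squared errors of any $2n$ orthonormal functions add to at least $1$. Let $a_k=\pi(k-1/2)$ and $\phi_{\bsk}(\bsx)=\prod_j\sqrt2\cos(a_{k_j}x_j)$ for $\bsk\in\natu^d$. These form an orthonormal basis, and $\|\phi_{\bsk}\|_{\hmix}\le C\prod_jk_j^\alpha$. At least $cR(\log2R)^{d-1}$ indices have $\prod_jk_j\le R$. So we can find $2n$ of them with $\prod_jk_j\le C/\psi_d(n)$. One of these has $\mse(\phi_{\bsk})\ge1/(2n)$, which gives the first bound.

The coefficient of $\phi_{\bsk}$ in $\ind_{[\bszero,\bsb)}$ is $\prod_j\sqrt2\sin(a_{k_j}b_j)/a_{k_j}$, and the sine products are orthonormal in $\bsb$. Hence
$$
\e(D_{n,2}^2)=\sum_{\bsk\in\natu^d}\mse(\phi_{\bsk})\prod_ja_{k_j}^{-2}.
$$
Keeping the same $2n$ terms gives the second bound.

For $d=\infty$, use the two families $\sqrt2\cos(2\pi kx_1)$ for $1\le k\le2n$ and $\sqrt2\cos(2\pi x_j)$ for $1\le j\le2n$. Their norms are at most $Cn^\alpha$ and $Cn^\beta$, respectively.
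\end{proof}

Both bounds in Theorem~\ref{thm:upper}(a) are thus of the best order available to a rule that dominates MC, and the exponent in (c) is optimal up to an arbitrarily small amount. For unconstrained points, the best order of $nD_{n,2}$ is $(\log n)^{(d-1)/2}$ \cite{roth,cs}. Dominating MC squares that factor.

\begin{corollary}\label{cor:admissible}
Let $n=2^m$. If a linear rule with $n$ points has mean squared error no larger than that of a greedy sequence for every $f\in L^2[0,1]^d$, then the two have equal mean squared error for every $f$.
\end{corollary}
\begin{proof}
Let $A'$ and $A$ be the operators from the proof of Theorem~\ref{thm:budget} for that rule and for the greedy sequence. By Proposition~\ref{prop:total}, $A$ has trace $n$, with the constant function contributing $1$. So $A'-A$ is positive semidefinite with trace at most zero, and it vanishes.
\end{proof}

\section{Exponential moments}\label{sec:mgf}

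The greedy sequence has heavy tails. For $f=w_{\bsk}$ and $n=2^m$, its error is $\pm1$ with probability $G_{\bsk}(n)/n$. Low discrepancy does not force that behavior.

\begin{theorem}\label{thm:mgf}
For each finite $d$ there is a random sequence $\bsx_0,\bsx_1,\dots$ of individually uniform points in $[0,1]^d$ with these properties.
\begin{enumerate}
\item[(a)] For all $n\in\natu$ and all integrable $g\ge0$, $\e\prod_{i<n}g(\bsx_i)\le\mu(g)^n$.
\item[(b)] With probability one, $D_n^*\le C(\log n)^{d+1}/n$ for all $n\ge2$, where $C$ depends only on $d$.
\end{enumerate}
\end{theorem}

For instance, if $0\le f\le1$ then (a) gives Hoeffding's bound $\Pr(|\hat\mu_n-\mu|\ge\epsilon)\le2\exp(-2n\epsilon^2)$ from a single run. Expanding (a) to second order around $g=1$ gives~\eqref{eq:main1} for bounded $f$, and then for $f\in L^2$ by approximation.

We first construct a block of $T=2^L$ points, for $L\in\natu$. Put
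$$
N=T^d,\qquad M=(L+1)^d,\qquad\Lambda=50dL,\qquad\gamma=\frac1{6\cdot4^dM\Lambda}.
$$
For $\bsl\in\{0,\dots,L\}^d$, let $E_{\bsl}$ average a function over the dyadic boxes with sides $2^{-\ell_j}$, and let $\gamma_{\bsl}=\gamma2^{-(\ell_1+\dots+\ell_d)}$. Then $\sum_{\bsl}\gamma_{\bsl}\le2^d\gamma<1$. The $N$ smallest of these boxes are called cells, and a step function is one that is constant on cells. Define
$$
Kf=\sum_{\bsl}\gamma_{\bsl}\bigl(E_{\bsl}f-\mu(f)\bigr).
$$
This operator has kernel $K(\bsx,\bsy)=\sum_{\bsk}\lambda_{\bsk}w_{\bsk}(\bsx)w_{\bsk}(\bsy)$, summed over nonzero $\bsk\in\{0,\dots,T-1\}^d$. Here $\lambda_{\bsk}$ is the sum of the $\gamma_{\bsl}$ with $2^{\ell_j}>k_j$ for all $j$. Over those $\bsk$,
\begin{align}\label{eq:eigen}
\frac\gamma{\nu(\bsk)}\le\lambda_{\bsk}\le\frac{2^d\gamma}{\nu(\bsk)}\qquad\text{and}\qquad\sum_{\bsk}\frac1{\nu(\bsk)}\le M.
\end{align}
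In particular $|K(\bsx,\bsy)|\le1$.

Let $Z_t(f)=\sum_{i<t}(f(\bsx_i)-\mu(f))$ and $u_t(\bsy)=\sum_{i<t}K(\bsx_i,\bsy)$. Let $\tau$ be the first $t\le T$ with $\|u_t\|_\infty>1$, or $\infty$ if there is none. For $t=0,\dots,T-1$, draw $\bsx_t$ from the density $1-u_t$ if $t<\tau$, and uniformly otherwise. The new point tends to avoid boxes that already hold more than their share. If $t<\tau$, then
\begin{align}\label{eq:drift}
\e(f(\bsx_t)\mid\bsx_0,\dots,\bsx_{t-1})=\mu(f)-Z_t(Kf).
\end{align}
The joint distribution of the points is unchanged by a common digital shift.

The next proposition is the main step. It depends on our having built $K$ from averaging operators.

\begin{proposition}\label{prop:laplace}
Let $g\ge0$ be a step function with $\mu(g)=1$ and let $2\le n\le T$. With $\kappa=\gamma/(6N^2)$,
$$
\e\Bigl(\ind_{\tau\ge n}\prod_{i<n}g(\bsx_i)\Bigr)\le1-\kappa\min(1,\|g-1\|_\infty^2).
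$$
\end{proposition}
\begin{proof}
Call the left side $F_n(g)$. The event $\tau\ge n+1$ is determined by $\bsx_0,\dots,\bsx_{n-1}$. By~\eqref{eq:drift} and $1-s\le e^{-s}$,
\begin{align}\label{eq:recursion}
F_{n+1}(g)=\e\biggl(\ind_{\tau\ge n+1}\Bigl(1-\sum_{i<n}Kg(\bsx_i)\Bigr)\prod_{i<n}g(\bsx_i)\biggr)\le F_n(ge^{-Kg}).
\end{align}
By convexity, $e^{-Kg}\le1+\sum_{\bsl}\gamma_{\bsl}(e^{1-E_{\bsl}g}-1)$. Multiply by $g$ and integrate, replacing $g$ by $E_{\bsl}g$ in term $\bsl$. This gives
$$
\mu(ge^{-Kg})\le1-\sum_{\bsl}\gamma_{\bsl}\,\mu(\varphi(E_{\bsl}g)),\qquad\text{where }\varphi(y)=1-ye^{1-y}.
$$
For $v\ge-1$ we have $\varphi(1+v)=\int_0^vse^{-s}\rd s\ge\min(1,v^2)/6$. The term $\bsl=(L,\dots,L)$ has $\gamma_{\bsl}=\gamma/N$ and $E_{\bsl}g=g$. Keeping that term, and only one cell in it,
\begin{align}\label{eq:slack}
\mu(ge^{-Kg})\le1-\kappa\min(1,\|g-1\|_\infty^2)\le1.
\end{align}
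Now $F_0=1$ and $F_n$ is homogeneous of degree $n$. So~\eqref{eq:recursion} and~\eqref{eq:slack} show by induction that $F_n(h)\le\mu(h)^n$ for every step function $h\ge0$. Using~\eqref{eq:recursion} once more, $F_n(g)\le\mu(ge^{-Kg})^{n-1}$, and~\eqref{eq:slack} finishes the proof.
\end{proof}

The discrepancy is controlled by a martingale argument, as it is in \cite{ejj}. We use Freedman's inequality \cite{freedman}. If a martingale starts at zero, has increments bounded in size by $b$, and has conditional variances that add to at most $V$, then its final value exceeds $s$ in size with probability at most $2\exp(-s^2/(2V+2bs/3))$.

\begin{proposition}\label{prop:freedman}
Let $f$ be a step function with $|\hat f(\bsk)|\le a/\nu(\bsk)$ for all $\bsk\ne\bszero$. Then for $t\le T$,
$$
\Pr\bigl(\tau\ge t\text{ and }|Z_t(f)|>2^{-d}a/\gamma\bigr)\le2e^{-\Lambda}.
$$
\end{proposition}
\begin{proof}
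We may take $\mu(f)=0$. Let $f_j=(I-K)^jf$. By~\eqref{eq:eigen}, $\|f_j\|_\infty\le aM$ and
$$
\sum_{j\ge0}\|f_j\|^2\le\sum_{\bsk}\hat f(\bsk)^2/\lambda_{\bsk}\le a^2M/\gamma.
$$
Let $Y_i=Z_i(f_{t-i})$ for $0\le i\le t$. Then $Y_{i+1}-Y_i=f_{t-i-1}(\bsx_i)+Z_i(Kf_{t-i-1})$. For $i<\tau$, equation~\eqref{eq:drift} shows that this is $f_{t-i-1}(\bsx_i)$ minus its conditional mean. The density of $\bsx_i$ is at most $2$. So $Y_{\min(i,\tau)}$ is a martingale with $b=2aM$ and $V=2a^2M/\gamma$, and it ends at $Z_t(f)$ when $\tau\ge t$. For $s=2^{-d}a/\gamma$ we get $2V+2bs/3\le6a^2M/\gamma=s^2/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
Consider two families of step functions. The first has the $N$ functions $K(\cdot,\bsy)$, for which $a=2^d\gamma$ by~\eqref{eq:eigen}. The second has all digital shifts of indicators of anchored boxes that are unions of cells. There are at most $N^2$ nonzero ones, and $a=1$ for them by~\eqref{eq:box}. Let $\cg$ be the event that $|Z_t(f)|\le2^{-d}a/\gamma$ for all $t\le T$ and all $f$ in these families. On $\cg$ we have $\tau=\infty$. If $\cg$ first fails at time $t$, then $\tau\ge t$. Proposition~\ref{prop:freedman} therefore gives
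\begin{align}\label{eq:delta}
\delta=1-\Pr(\cg)\le4TN^2e^{-\Lambda}\le\kappa^3/T^6.
\end{align}
For the last inequality, $T$, $M$ and $2^d$ are at most $N$, so it suffices that $e^\Lambda\ge4\cdot36^3\Lambda^3N^{24}$. That holds because $\Lambda=50\log_2N$ and $N\ge2$.

Our block is the sample conditioned on $\cg$, which can be obtained by starting over when $\cg$ fails. The event $\cg$ depends only on which cells hold the points, and it is invariant under digital shifts. So each point is still uniform, and given their cells the points are independent and uniform within them. Any anchored box lies between two anchored unions of cells whose volumes differ by at most $d/T$. Hence on $\cg$, for all $t\le T$,
\begin{align}\label{eq:blockdisc}
tD_t^*\le2^{-d}/\gamma+d\le300\,d\,2^d(L+1)^{d+1}.
\end{align}

Next we prove (a) for the block. The case $n=1$ is clear, so let $2\le n\le T$. We may replace $g$ by its cell averages and rescale to have $\mu(g)=1$. Let $v=g-1$ and $\epsilon=\|v\|_\infty$.

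If $\epsilon\ge\kappa/T^3$, then by Proposition~\ref{prop:laplace} and~\eqref{eq:delta},
$$
\e\Bigl(\prod_{i<n}g(\bsx_i)\Bigm|\cg\Bigr)\le\frac{1-\kappa^3/T^6}{1-\delta}\le1.
$$

If $\epsilon<\kappa/T^3$, then the terms of degree three or more in $\prod_{i<n}(1+v(\bsx_i))$ add to at most $T^3\epsilon^3\le\kappa\epsilon^2$. So
$$
\prod_{i<n}g(\bsx_i)\le1+Z_n(v)+S+\kappa\epsilon^2,\qquad\text{where }S=\sum_{t=1}^{n-1}Z_t(v)v(\bsx_t).
$$
The points are uniform, so $\e(Z_n(v)\mid\cg)=0$. Invariance under digital shifts gives $\e(\ind_{\tau>t}Z_t(w_{\bsk})Z_t(w_{\bsk'}))=0$ for $\bsk\ne\bsk'$. By~\eqref{eq:drift}, the unconditional mean of $S$ is then
$$
\e(S)=-\sum_{t=1}^{n-1}\sum_{\bsk}\lambda_{\bsk}\hat v(\bsk)^2\,\e\bigl(\ind_{\tau>t}Z_t(w_{\bsk})^2\bigr)
\le-\frac\gamma N\|v\|^2\le-6\kappa\epsilon^2.
$$
Here we kept only $t=1$, where $\tau>1$ and $Z_1(w_{\bsk})^2=1$ always hold. Since $|S|\le T^2\epsilon^2/2$, conditioning on $\cg$ changes its mean by at most $\delta T^2\epsilon^2\le\kappa\epsilon^2$. The conditional mean of the product is thus at most $1-4\kappa\epsilon^2\le1$.

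Finally, concatenate independent blocks with $L=1,2,4,8,\dots$. Property (a) holds for every initial segment of every block, so by independence it holds for the sequence. The first $n\ge2$ points come from blocks with $L\le2\log_2n$. Adding~\eqref{eq:blockdisc} over those blocks gives (b).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

High order convergence does not require any risk of doing worse than Monte Carlo. One unbiased, equally weighted and extensible rule has gain at most one and adapts to every order of mixed smoothness. Its rates are the best that this guarantee allows. The reason is that a rule with $n$ points has $n-1$ units of gain to remove, and the greedy sequence removes all of them, mostly near the front of its list.

These results do not show that the greedy sequence will beat scrambled Sobol' points on typical integrands. We have not tracked the constants in Theorem~\ref{thm:upper}, and Table~\ref{tab:gains} shows that the guarantee has a cost at small $n$. The constants in Section~\ref{sec:mgf} are too conservative for practical use, and the discrepancy bound there has one more logarithm than the classical bound for sequences. We also used two different sequences. Whether one sequence can satisfy both~\eqref{eq:main2} and~\eqref{eq:main3} is open.

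\end{document}
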